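\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bi}{\boldsymbol{i}}

\begin{document}
\title[Lyapunov irregular sets and quasianalyticity]{Lyapunov irregular sets and quasianalyticity for planar piecewise expanding maps}
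\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct piecewise $\cC^\infty$ expanding maps of a square for which, at Lebesgue almost every point, no non-zero vector has a Lyapunov exponent. The finite-time exponents accumulate on an arbitrarily prescribed compact interval of positive numbers. Such maps exist in every non-quasianalytic Denjoy--Carleman class, in particular in every Gevrey class of order greater than one. Conversely, in a quasianalytic class, the Lyapunov irregular set of every planar piecewise expanding map has zero Lebesgue measure. This closes the gap between the finitely differentiable examples and the real analytic theorem of Nakano, Soma and Yamamoto. The same threshold governs the existence and the finiteness of absolutely continuous invariant probability measures.
\end{abstract}

\maketitle

\section{Introduction}

A Lyapunov exponent records how fast nearby orbits separate. It is defined by a limit, and a numerical estimate of it is meaningful only if the limit exists at the chosen initial point. This paper determines how much regularity a planar piecewise expanding map needs for the limit to exist almost everywhere.

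Let $F$ be a map of a planar domain which is differentiable along the orbit of a point $z$. For a non-zero vector $\bv$, we write $\omega(\cA_F(z,\bv))$ for the set of subsequential limits of
\[
\cA_F(z,\bv)=\Bigl(\frac1n\log\|DF^n(z)\bv\|\Bigr)_{n\geq1}.
\]
Following \cite{klns,nsy}, we call $z$ \emph{Lyapunov irregular} if this set has more than one element for some $\bv$, and we call a set \emph{observable} if its Lebesgue measure is positive. By Oseledets' theorem \cite{os}, the Lyapunov irregular points are null for every invariant probability measure, under the usual integrability condition. They may nevertheless form an observable set. Ott and Yorke \cite{oy} found this in a figure-eight flow. Kiriki, Li, Nakano and Soma established it for surface diffeomorphisms with homoclinic tangencies \cite{klns}, and recently showed that it is a persistent phenomenon in the Newhouse domain \cite{klns2}.

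For piecewise expanding maps, the question is tied to that of absolutely continuous invariant probability measures (a.c.i.p.'s). These exist for piecewise $\cC^2$ expanding maps of the interval \cite{ly}, and for piecewise real analytic expanding maps of the plane by Buzzi \cite{bu1} and Tsujii \cite{tj2}. For each finite $r$, however, Tsujii \cite{tj1} found a planar piecewise $\cC^r$ expanding map with an open set whose images shrink. Building on it, Buzzi \cite{bu2} gave $\cC^r$ examples with no a.c.i.p.\ and with infinitely many ergodic ones.

Nakano, Soma and Yamamoto \cite{nsy} proved the corresponding results for Lyapunov exponents. For each finite $r$, they deformed Tsujii's map into a one-parameter family with a wandering rectangle almost all of whose points are Lyapunov irregular. They also showed that irregularity is never observable in the real analytic case. The exponents in their examples are $O(r^{-3})$, so the construction degenerates as $r\to\infty$. We know of no earlier piecewise $\cC^\infty$ expanding map with any of the singular properties just listed.

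The range between $\cC^\infty$ and $\cC^\omega$ is measured by the Denjoy--Carleman classes. A \emph{weight sequence} is a logarithmically convex sequence $M=(M_n)_{n\geq0}$ with $1=M_0\leq M_1$. A smooth map $f$ is of class $\cC^M$ if on each compact set $|\partial^\alpha f|\leq C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|}$ for some $C$ and all $\alpha$. The class is \emph{quasianalytic} if its germs are determined by their Taylor series. By the Denjoy--Carleman theorem \cite[Section 1.3]{ho}, this holds if and only if
\begin{equation}\label{e_DC}
\sum_{n=1}^\infty\frac{M_{n-1}}{nM_n}=\infty.
\end{equation}
The sequence $M_n=1$ gives $\cC^\omega$. The sequences $M_n=(n!)^{s-1}$ with $s>1$ give the Gevrey classes, which are not quasianalytic.

Piecewise expanding maps are defined in Subsection \ref{ss_def}. They always have finitely many pieces. We denote by $D_\infty$ the full measure set of points at which all iterates are defined.

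\begin{mtheorem}\label{thm_A}
Let $\cC^M$ be non-quasianalytic and let $0<a\leq b<\infty$. There is a piecewise $\cC^M$ expanding map $F$ on an open square $D$ centered at the origin such that Lebesgue almost every $z\in D$ has the following properties.
\begin{enumerate}[\rm (1)]
\item $\omega(\cA_F(z,\bv))=[a,b]$ for every non-zero $\bv\in T_zD$.
\item The empirical measures of the orbit of $z$ converge weakly to the Dirac measure at the origin.
\end{enumerate}
\end{mtheorem}

For any piecewise expanding map, consecutive terms of $\cA_F(z,\bv)$ differ by $O(1/n)$, and $\omega(\cA_F(z,\bv))$ is a compact interval in $(0,\infty)$. So Theorem \ref{thm_A} realizes every possible limit set. If only $\cC^\infty$ regularity is required, the exceptional set can be removed and a wandering rectangle can be added.

\begin{mtheorem}\label{thm_B}
Let $0<a\leq b<\infty$. There is a piecewise $\cC^\infty$ expanding map on an open square $D$ which has a wandering rectangle and satisfies {\rm (1)} and {\rm (2)} at every $z\in D_\infty$. For $a=1/20$ and $b=(1+\sigma)/20$, these maps can be chosen to form a family $F_\sigma$ $(0\leq\sigma\leq1)$ whose branches and discontinuity curves depend continuously on $\sigma$ in the $\cC^\infty$ topology.
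\end{mtheorem}

In particular, \cite[Theorem A]{nsy} holds for $r=\infty$, and the irregular set can be taken to have full measure in the whole domain.

\begin{remark}[Time averages and invariant measures]\label{r_Birk}
By (2), the time averages of continuous functions converge almost everywhere, although for $a<b$ the exponents do not. Property (2) also excludes an a.c.i.p. Indeed, by invariance and dominated convergence, an a.c.i.p.\ $\mu$ would satisfy $\int\varphi\,d\mu=\varphi(0)$ for all continuous $\varphi$ on $\overline D$.
\end{remark}

The regularity hypothesis in Theorem \ref{thm_A} is necessary.

\begin{mtheorem}\label{thm_C}
Let $\cC^M$ be quasianalytic and let $F$ be a piecewise $\cC^M$ expanding map on a bounded planar region. Then the set of Lyapunov irregular points of $F$ has zero Lebesgue measure. Moreover, $F$ has an a.c.i.p., and only finitely many ergodic ones.
\end{mtheorem}

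\begin{mcorollary}\label{cor_D}
For a weight sequence $M$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\cC^M$ is quasianalytic.
\item No planar piecewise $\cC^M$ expanding map has an observable Lyapunov irregular set.
\item Every planar piecewise $\cC^M$ expanding map has an a.c.i.p.
\item No planar piecewise $\cC^M$ expanding map has infinitely many ergodic a.c.i.p.'s.
\end{enumerate}
\end{mcorollary}

Our examples use Tsujii's idea \cite{tj1} of cutting a small box and stacking the parts while the box moves away from a repelling point. In \cite{tj1,nsy}, successive passages near that point have geometrically growing lengths. The size of the box is then a fixed power of its distance from the point, which limits the smoothness. For Theorem \ref{thm_B} we let the lengths grow only linearly, so that the box becomes smaller than every such power. For Theorem \ref{thm_A} we reuse the same passage many times. This produces a sequence of small traps around periodic orbits, comparable to those in Keller's W-shaped maps \cite{ke}. Each trap leaks into the next through a hole. Since the hole can be as small as we wish, so can the next trap, and any non-quasianalytic bound on derivatives can be met.

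The proof of Theorem \ref{thm_C} follows the weighted multiplicity approach of \cite{tj2}; see also \cite{bu1}. We give a complete version of the argument in which analyticity is replaced by the fact that distinct curves have finite order of contact. It is specific to dimension two.

\section{Families of piecewise expanding maps}\label{S_maps}

\subsection{Piecewise expanding maps and cut-off functions}\label{ss_def}

Let $\cC$ denote $\cC^\infty$ or a class $\cC^M$. It contains the real analytic maps and is closed under sums, products, compositions and inverses of local diffeomorphisms; see \cite{ko}, \cite[4.7, 4.10]{bm} and \cite[Section 2]{kmr}. An \emph{arc} is the image of a non-degenerate compact interval under an injective immersion of class $\cC$ defined on a neighborhood of that interval.

Let $D\subset\R^2$ be a bounded region. Let $\Gamma$ be a union of finitely many arcs meeting only at end points, with $\partial D\subset\Gamma\subset\overline D$. Denote the components of $D\setminus\Gamma$ by $D_1,\dots,D_p$. A map $F:D\setminus\Gamma\to D$ is \emph{piecewise $\cC$ expanding} if there is $\lambda>1$ such that each $F|_{D_i}$ extends to a $\cC$ diffeomorphism $F_i$ of a neighborhood of $\overline D_i$ onto its image, with $\|DF_i(z)\bv\|\geq\lambda\|\bv\|$ for all $z$ and $\bv$.

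Preimages of null sets under $F$ are null, so $\Leb(D\setminus D_\infty)=0$. An open set $U$ is \emph{wandering} if the sets $F^n(U\cap D_\infty)$, $n\geq0$, are mutually disjoint. By the chain rule,
\begin{equation}\label{e_shift}
\omega(\cA_F(z,\bv))=\omega\bigl(\cA_F(F(z),DF(z)\bv)\bigr)\qquad(z\in D_\infty).
\end{equation}

For a compact interval $J$ of length $|J|>0$, let $J^*$ be the concentric compact interval of length $|J|/2$. A \emph{cut-off} for $J$ is a smooth function $\chi_J:\R\to[0,1]$ which is supported in $J$ and equals $1$ on $J^*$. For a smooth function $f$ on $\R$, put
\[
\|f\|_M=\sup_{n\geq0}\frac{\|f^{(n)}\|_\infty}{n!\,M_n}.
\]
The next lemma is classical; compare \cite[Section 1.3]{ho}.

\begin{lemma}\label{l_cut}
Suppose that $\cC^M$ is not quasianalytic. Then every $J$ has a cut-off with $\|\chi_J\|_M<\infty$ and $\|x\chi_J\|_M<\infty$. Every closed set $K\subset\R$ is the zero set of a non-negative function of arbitrarily small norm $\|\cdot\|_M$.
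\end{lemma}

\begin{proof}
Since \eqref{e_DC} fails, there are $l_n>0$ with $\sum_{n\geq1}l_n\leq|J|/8$ and $l_n=M_{n-1}/(nM_n)$ for all large $n$. Take the indicator function of the interval concentric with $J$ of length $3|J|/4$, and convolve it with the uniform probability densities on all the intervals $[-l_n,l_n]$. The derivative of the $n$th density is a measure of total variation $1/l_n$. So the result is a cut-off with
\[
\|\chi_J^{(n)}\|_\infty\leq(l_1\cdots l_n)^{-1}\leq Cn!\,M_n.
\]
The Leibniz rule gives the bound for $x\chi_J$. Finally, choose countably many intervals $J\subset\R\setminus K$ such that the $J^*$ cover $\R\setminus K$, and add their cut-offs with sufficiently small positive coefficients.
\end{proof}

\subsection{Schemes and boxes}

Fix $0<a\leq b$ and set $\lambda_-=e^a$, $\lambda_+=e^b$. Choose an integer $q>\lambda_+^4$ and a number $0<c<1/4$ with $1+c<\lambda_-(1-c)$. Put $\eta=c/(2q)$. We identify signs with $\pm1$. The intervals
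\begin{equation}\label{e_fund}
\lambda_\delta^{-i}[\delta-c,\delta+c]\qquad(\delta=\pm,\ i=0,1,\dots)
\end{equation}
are mutually disjoint. Take $k_0\geq1$ such that
\begin{equation}\label{e_k0}
4\lambda_-^{-2k}<c\quad\text{and}\quad64(\lambda_+^4/q)^k\leq\exp\bigl(-3\sqrt{k+1}\,\bigr)\qquad(k\geq k_0).
\end{equation}
From now on $k\geq k_0$. Given signs $\delta_k$, we write
\[
\lambda_k=\lambda_{\delta_k},\quad\beta_k=64\lambda_k^{4k},\quad\theta_k=\frac{\beta_k}{q^k},\quad\psi_k(x)=\frac{64\delta_k+x}{\beta_k},\quad I_k=\psi_k([-c,c]).
\]
Then $\theta_k<1$, and the $I_k$ are mutually disjoint subintervals of $(-c/2,c/2)\setminus\{0\}$.

\begin{definition}
A \emph{scheme} consists of signs $\delta_k$, non-empty finite sets $X_k\subset I_k$, a map $s\mapsto s^+$ from $X=\bigcup_kX_k$ to itself, and mutually disjoint compact intervals $J_s$ of positive length centered at the points $s\in X$, such that:
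\begin{itemize}
\item[(S1)] $s=\psi_k(s^+)$ and $J_s\subset I_k$ for $s\in X_k$;
\item[(S2)] distinct points of $X$ with the same sign have distinct successors $s^+$.
\end{itemize}
Positive numbers $t_s$ $(s\in X)$ are \emph{admissible} for the scheme if, for $s\in X_k$,
\begin{itemize}
\item[(T1)] $2t_s\leq\min\{|J_s|,\,|J_{s^+}|/\beta_k\}$;
\item[(T2)] $t_{s^+}\leq t_s$ and $\theta_kt_s^2\leq t_{s^+}^2$.
\end{itemize}
\end{definition}

Fix a scheme and admissible numbers. Objects indexed by $s\in X_k$ are said to have \emph{level} $k$. With $\ba_{s,\pm}=(\pm t_s/2,\,t_s^2/2)$, the \emph{box} at $s$ is the rhombus
\begin{align*}
B_s&=\{(x,y)\mid t_s|x-s|<y<t_s^2-t_s|x-s|\}\\
&=\{(s,0)+\zeta_+\ba_{s,+}+\zeta_-\ba_{s,-}\mid0<\zeta_+,\zeta_-<1\}.
\end{align*}
It lies over the interior of $J_s^*$. Put $B=\bigcup_sB_s$.

For $s\in X_k$ and $0\leq j\leq4k$, consider the interval
\[
J_{s,j}=\lambda_k^j\psi_k(J_{s^+})=\lambda_k^{j-4k}\bigl(\delta_k+J_{s^+}/64\bigr),
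\]
whose center is $\lambda_k^js$. These intervals are mutually disjoint. Indeed, if two of them meet, they have the same sign and the same value of $4k-j$ by \eqref{e_fund}. Then the successors agree, and (S2) applies. By (T1),
\begin{equation}\label{e_box}
\lambda_k^jB_s\subset(\mathrm{int}\,J_{s,j}^*)\times\bigl(0,\,\lambda_k^{j-4k}c/64\bigr).
\end{equation}

We call the pair $(s,j)$ \emph{active} if $j<2k$. In that case $J_{s,j}\subset\{0<|x|<2\lambda_-^{-2k}\}$. Hence the union $K$ of $\{0\}$ and the intervals $J_{s,j}^*$ of all active pairs is closed. If $q>2$, let $w_*\geq0$ be a function with zero set $K$ given by Lemma \ref{l_cut}, with $\|w_*\|_M\leq\eta/(2M_1)$. When $\cC=\cC^\infty$, any non-quasianalytic $M$ may be used here. If $q=2$, let $w_*=0$.

To an active pair we attach a sign $\nu$ and a length $l$ by
\[
(\nu,l)=\begin{cases}(+,\,q^{-j-1})&\text{for }0\leq j<k,\\(-,\,q^{k-j-1})&\text{for }k\leq j<2k.\end{cases}
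\]
After choosing cut-offs, we define the following functions. The first three sums run over all active pairs.
\begin{equation}\label{e_series}
\begin{gathered}
g(x)=-\sum\nu\,t_s(x-\lambda_k^js)\chi_{J_{s,j}}(x),\\
w(x)=w_*(x)+\sum l\lambda_k^jt_s^2\chi_{J_{s,j}}(x),\qquad
\bd(x)=\sum l\lambda_k^j\chi_{J_{s,j}}(x)\,\ba_{s,\nu},\\
u_1(x)=\sum_{s\in X}t_s(x-s)\chi_{J_s}(x),\qquad u_2(x)=\sum_{s\in X}t_s^2\chi_{J_s}(x).
\end{gathered}
\end{equation}
The functions $g,w,\bd$ will cut and stack the boxes. The functions $u_1,u_2$ detect them:
\begin{equation}\label{e_filter}
B=\{(x,y)\mid|u_1(x)|<y<u_2(x)-|u_1(x)|\}.
\end{equation}
To see this, note that $2|u_1(x)|<u_2(x)$ forces $|x-s|<t_s/2$ for some $s$, and that $\chi_{J_s}(x)=1$ whenever $|x-s|<t_s/2$.

Two more functions $h,\xi$, supported in $[-c/2,c/2]$, will be chosen later. They define the \emph{switch}
\[
S(x,y)=\begin{cases}(x,y)&\text{for }y>h(x),\\(x+\xi(x),y)&\text{for }y<h(x).\end{cases}
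\]
We assume the following two conditions, which are verified for our examples in Section \ref{S_with}.
\begin{itemize}
\item[(H1)] The functions $g,w,\bd,u_1,u_2,h,\xi$ are of class $\cC$. They and their first derivatives are bounded by $\eta$.
\item[(H2)] Off the graph of $h$, the switch maps $B$ into $B$ and is locally a translation on $B$.
\end{itemize}

\subsection{Definition of the maps}

Let $D=(-3q-6,3q+6)^2$ and $V=(-c,c)^2$. Put
\begin{gather*}
\iota_\pm(z)=(\pm1,0)+z/64,\qquad\iota_6(z)=z,\\
\iota_j(z)=(0,2q+j)+2^{j-6}z\qquad(1\leq j\leq5).
\end{gather*}
We call the squares $V_\pm=\iota_\pm(V)$ the \emph{exits} and the squares $V_j=\iota_j(V)$, $1\leq j\leq5$, the \emph{gates}. Up to line segments, the remainder of $D$ consists of
\begin{align*}
A&=\bigl((-2,2)\times(-1,1)\bigr)\setminus(\overline V_+\cup\overline V_-),\\
Z&=D\setminus\bigl(([-2,2]\times[-1,1])\cup\overline V_1\cup\dots\cup\overline V_5\bigr).
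\end{align*}
The map $F$ is defined as follows.
\begin{itemize}
\item[(F1)] Cut $A$ along the lines $x=0,\pm1/2$ and along the graphs of $g+iw$ over $[-1/2,1/2]$ for $1\leq i\leq q-1$. Cut the part with $|x|>1/2$ into rectangles. For $z=(x,y)\in A$, set
\[
F(z)=\lambda_\delta\bigl(z-i\,\bd(x)\bigr),
\]
where $\delta$ is the sign of $x$ and $i$ is the number of these graphs lying below $z$.
\item[(F2)] On $V_\pm$, set $F=\iota_1\circ\iota_\pm^{-1}$.
\item[(F3)] On $V_1$, set $F=\iota_2\circ S\circ\iota_1^{-1}$.
\item[(F4)] To $j=2,3,4,5$, attach respectively the inequalities
\begin{gather*}
y>u_1(x),\qquad y>-u_1(x),\\
y<u_2(x)-u_1(x),\qquad y<u_2(x)+u_1(x).
\end{gather*}
For $z=(x,y)\in V$, set $F(\iota_j(z))=\iota_{j+1}(z)$ if the inequality attached to $j$ holds. Set $F(\iota_j(z))=\iota_{j+1}(z)+(5,0)\in Z$ if the opposite strict inequality holds.
\item[(F5)] Fix a box of level $k_0$. Cut $Z$ into finitely many sufficiently small rectangles, and map each into that box by a homothety of ratio $2$.
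\end{itemize}

The graphs in (F1) lie in $|y|\leq c/2$ and meet one another only at the origin. Each gate is divided in two by a single graph. Thus there are finitely many pieces. By (H1), every branch is a $\cC$ diffeomorphism of $\R^2$ which expands vectors by at least
\[
\min\{\lambda_-(1-q\eta),\,2(1-\eta)\}>1.
\]
We have $S(V)\subset V$, because $x\mapsto x+\xi(x)$ is increasing and fixes $\pm c$. We also have $F(A)\subset(-3q,3q)\times(-2q,2q)$. Therefore $F$ is a piecewise $\cC$ expanding map on $D$, and $F(A)$ meets no gate.

\begin{lemma}\label{l_capture}
The orbit of every point of $D_\infty$ meets $B$.
\end{lemma}

\begin{proof}
Since $\bd(0)=0$ and $\|\bd'\|_\infty\leq\eta$, each step in $A$ multiplies $|x|$ by at least $\lambda_-(1-q\eta)>1$. So an orbit in $A$ eventually leaves $A$, and it then lands in $Z$ or in an exit. An orbit in a gate reaches $A$ or $Z$ within five steps. Hence every orbit meets $Z\cup V_+\cup V_-$.

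From an exit, the orbit goes to $V_1$ and then to a point $\iota_2(z)$. If $z$ satisfies all four inequalities of (F4), the orbit reaches $z$, which belongs to $B$ by \eqref{e_filter}. Otherwise it reaches $Z$. Finally, $F(Z)\subset B$.
\end{proof}

For $s\in X_k$ and $z=(s,0)+\zeta_+\ba_{s,+}+\zeta_-\ba_{s,-}\in B_s$, define
\begin{equation}\label{e_R}
R(z)=(s^+,0)+\theta_k\bigl(\{q^k\zeta_+\}\ba_{s,+}+\{q^k\zeta_-\}\ba_{s,-}\bigr),
\end{equation}
where $\{\cdot\}$ denotes the fractional part. We leave $R$ undefined when one of the fractional parts is zero. The point $(x,y)=R(z)$ satisfies
\[
t_s|x-s^+|<y<\theta_kt_s^2-t_s|x-s^+|,
\]
so $R(B_s)\subset B_{s^+}$ by (T2).

\begin{lemma}\label{l_loop}
Let $s\in X_k$ and $z\in B_s\cap D_\infty$. Then $F^j(z)\in\lambda_k^jB_s$ for $0\leq j\leq4k$, and
\[
F^{4k+1}(z)=\iota_1(R(z)),\qquad F^{4k+j}(z)=\iota_j(S(R(z)))\quad(2\leq j\leq6).
\]
The derivative $DF(F^j(z))$ equals $\lambda_k\mathrm{Id}$ for $0\leq j<4k$, and $2\,\mathrm{Id}$ for $4k\leq j<4k+6$.
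\end{lemma}

\begin{proof}
We show by induction that, for $0\leq j\leq2k$,
\[
F^j(z)=\lambda_k^j\bigl((s,0)+\zeta_+^{(j)}\ba_{s,+}+\zeta_-^{(j)}\ba_{s,-}\bigr),
\]
where $\zeta_+^{(j)}$ is the remainder of $\zeta_+$ modulo $q^{-\min\{j,k\}}$, $\zeta_-^{(j)}$ is the remainder of $\zeta_-$ modulo $q^{-\max\{j-k,0\}}$, and both are positive. This is clear for $j=0$.

Assume it for some $j<2k$, and write $F^j(z)=(x,y)$. By \eqref{e_box}, $\chi_{J_{s,j}}=1$ and $w_*=0$ near $x$. With $(\nu,l)$ attached to $(s,j)$, we obtain
\[
y-g(x)=\lambda_k^jt_s^2\zeta_\nu^{(j)},\qquad w(x)=\lambda_k^jt_s^2\,l,\qquad\bd(x)=\lambda_k^jl\,\ba_{s,\nu},\qquad\bd'(x)=0.
\]
The number $\zeta_\nu^{(j)}/l$ lies in $(0,q)$. It is not an integer, since $F^j(z)$ lies on none of the graphs in (F1). Its integer part is therefore the index $i$ of (F1). So $F$ replaces $\zeta_\nu^{(j)}$ by its remainder $\zeta_\nu^{(j)}-il>0$ modulo $l$, keeps the other coordinate, and multiplies by $\lambda_k$. This completes the induction, and shows that the derivative at these steps is $\lambda_k\mathrm{Id}$.

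For $2k\leq j<4k$, the set $\lambda_k^jB_s$ lies in $A$ by \eqref{e_fund} and \eqref{e_box}. The function $\bd$ vanishes on $J_{s,j}$, since this interval is disjoint from those of the active pairs. So $F$ is multiplication by $\lambda_k$ on $\lambda_k^jB_s$. Using $\zeta_\pm^{(2k)}=q^{-k}\{q^k\zeta_\pm\}$ and $\lambda_k^{4k}s=\delta_k+s^+/64$, we get $F^{4k}(z)=\iota_{\delta_k}(R(z))$. The last six steps follow from (F2)--(F4), (H2) and \eqref{e_filter}.
\end{proof}

\section{Maps with Lyapunov irregular sets of full measure}\label{S_with}

\subsection{Exponents along loops}

We call the $4k+6$ steps in Lemma \ref{l_loop} a \emph{loop} of level $k$ and sign $\delta_k$. A loop ends at $S(R(z))\in B$. Hence the orbit of each point of $B\cap D_\infty$ is an infinite succession of loops.

\begin{lemma}\label{l_exp}
Let $z\in B\cap D_\infty$. Suppose that the levels of its loops tend to infinity and that, for each sign, the set of times spent in loops of that sign has upper density one. Then {\rm (1)} and {\rm (2)} of Theorem \ref{thm_A} hold at every point whose orbit contains $z$.
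\end{lemma}

\begin{proof}
By \eqref{e_shift}, it suffices to consider $z$ itself. Let $p_n$ be the proportion of the first $n$ steps spent in loops of positive sign. The last six steps of the loops form a set of density zero. So Lemma \ref{l_loop} gives, for each $\bv\neq\boldsymbol{0}$,
\[
\frac1n\log\|DF^n(z)\bv\|=a+(b-a)p_n+o(1).
\]
We have $\liminf p_n=0$, $\limsup p_n=1$ and $p_{n+1}-p_n\to0$. This proves (1).

By \eqref{e_box}, the $j$th point of a loop of level $k$ has norm at most $2\lambda_-^{j-4k}$ for $j\leq4k$. The number of steps which a loop spends outside a given neighborhood of the origin is thus bounded independently of its level. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm_B}}

Let $\delta_k=(-1)^m$ for $m!\leq k<(m+1)!$. Let $s_k$ be the unique point of $\bigcap_{n\geq k}\psi_k\circ\dots\circ\psi_n([-c,c])$, so that $s_k=\psi_k(s_{k+1})$. A scheme is given by
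\[
X_k=\{s_k\},\qquad s_k^+=s_{k+1},\qquad J_{s_k}=\psi_k\bigl([s_{k+1}-c/2,\,s_{k+1}+c/2]\bigr).
\]
Take $h=\xi=0$, so that (H2) is trivial, and put
\[
t_{s_k}=\varepsilon\exp(-k^{3/2}).
\]
Since $2\bigl((k+1)^{3/2}-k^{3/2}\bigr)\leq3\sqrt{k+1}$, condition (T2) follows from \eqref{e_k0}.

The intervals $J_{s_k}$ and $J_{s_k,j}$ have length at least $c/(\beta_k\beta_{k+1})\geq C^{-k}$ for some constant $C$. Hence (T1) holds for small $\varepsilon>0$. Choose their cut-offs to be affine rescalings of one fixed cut-off. For each $r$ there is then $C_r$ such that, for $\varepsilon\leq1$, the terms of level $k$ in each series of \eqref{e_series} have total $\cC^r$ norm at most
\begin{equation}\label{e_Cr}
\varepsilon\,C_r^k\exp(-k^{3/2}).
\end{equation}
This is summable in $k$ for every $r$. So the series converge in $\cC^\infty$, and (H1) holds for small $\varepsilon$.

The loops of a point of $B_{s_k}\cap D_\infty$ have levels $k,k+1,k+2,\dots$. The time taken to complete level $n$ is $(2+o(1))n^2$. Thus, at the end of the block of levels $m!\leq n<(m+1)!$, the proportion of time spent in that block tends to $1$ as $m\to\infty$. Lemmas \ref{l_capture} and \ref{l_exp} give (1) and (2) at every point of $D_\infty$.

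By Lemma \ref{l_loop}, the successive images of $B_{s_{k_0}}\cap D_\infty$ lie in the sets $\lambda_k^jB_{s_k}$ $(0\leq j\leq4k)$ and $\iota_j(B_{s_{k+1}})$ $(1\leq j\leq5)$, one image in each. These sets are mutually disjoint. So any open rectangle in $B_{s_{k_0}}$ is wandering.

Finally, let $a=1/20$ and $b=(1+\sigma)/20$ with $0\leq\sigma\leq1$. Since $\lambda_+^4\leq e^{2/5}<2$, we may take $q=2$, and then $w_*=0$. The constants $c,k_0,C,C_r,\varepsilon$ can be chosen independently of $\sigma$. Each $s_k$ is continuous in $\sigma$, and so is each term of \eqref{e_series} in every $\cC^r$ norm. By \eqref{e_Cr}, the same holds for the sums. The box $B_{s_{k_0}}$ only moves by a translation. We may therefore keep the rectangles in (F5) fixed and translate their images with it. This gives the family $F_\sigma$. \qed

\subsection{Proof of Theorem \ref{thm_A}}\label{ss_A}

All cut-offs are now taken from Lemma \ref{l_cut}. We have no control of their norms, so the order of the choices matters. Put $\eta_k=2^{-k-1}\eta/M_1$. If $\|f_k\|_M\leq\eta_k$ for all $k$, then $\sum_kf_k$ is of class $\cC^M$, and it and its derivative are bounded by $\eta/2$.

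\medskip
\noindent\emph{Step 1: the scheme.}
Let $\delta_k=(-1)^k$, and let $o_k\in I_k$ be the fixed point of the contraction $\psi_k$. Choose $N_k\geq1$ so large that $o_k'=\psi_k^{N_k}(o_{k+1})$ satisfies $|o_k'-o_k|\,\|\chi_{I_k}\|_M\leq\eta_k$. Define
\[
\xi=\sum_k(o_k'-o_k)\chi_{I_k},\qquad X_k=\{o_k\}\cup\{\psi_k^j(o_{k+1})\mid1\leq j\leq N_k\},
\]
and $s^+=\psi_k^{-1}(s)$ for $s\in X_k$. The listed points of $X_k$ are distinct because $o_{k+1}\neq o_k$. They lie in $\psi_k((-c/2,c/2))=\mathrm{int}\,I_k^*$, so we can choose disjoint intervals $J_s\subset I_k^*$ centered at them. The only pairs of points with a common successor are the pairs $o_{k+1}$, $\psi_k(o_{k+1})$, and these have opposite signs. Thus we have a scheme.

\medskip
\noindent\emph{Step 2: the sizes of the boxes.}
The intervals and cut-offs in \eqref{e_series} are now fixed. There are finitely many terms of level $k$, and each tends to zero in $\|\cdot\|_M$ as the corresponding $t_s$ does. So there is a decreasing sequence $\varepsilon_k>0$ with the following property. Whenever $t_s\leq\varepsilon_k$ for all $s\in X_k$, condition (T1) holds on $X_k$, and the terms of level $k$ in each series have total norm at most $\eta_k$. We also require $\varepsilon_k^2\|\chi_{J_{o_k}}\|_M\leq\eta_k$. Set
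\[
t_{o_k}=\varepsilon_k,\qquad t_s=\varepsilon_{k+1}\quad(s\in X_k\setminus\{o_k\}).
\]
Then $t_{s^+}=t_s$ for all $s$, so (T2) holds.

\medskip
\noindent\emph{Step 3: the holes.}
For numbers $0\leq h_k\leq\varepsilon_{k+1}^2/2$, put
\[
h=\sum_kh_k\chi_{J_{o_k}},\qquad H_k=B_{o_k}\cap\{y<h_k\}.
\]
Condition (H1) holds for every such choice. On $B$, the switch translates each triangle $H_k$ by $(o_k'-o_k,0)$ and fixes the other points at which it is defined. If $(o_k+x,y)\in H_k$, then
\[
\varepsilon_{k+1}|x|\leq\varepsilon_k|x|<y\quad\text{and}\quad y+\varepsilon_{k+1}|x|<2y<\varepsilon_{k+1}^2.
\]
Hence $S(H_k)\subset B_{o_k'}$, and (H2) holds.

\medskip
\noindent\emph{Step 4: almost every orbit leaves each level.}
By \eqref{e_R}, $R$ maps $B_{o_k}$ into its part $\{0<\zeta_\pm<\theta_k\}$. Since $\theta_kq^k=\beta_k$, it acts on this part, in the coordinates $\zeta_\pm/\theta_k$, as $T_{\beta_k}\times T_{\beta_k}$, where $T_\beta(x)=\{\beta x\}$. For every $\beta>1$, the map $T_\beta$ preserves a probability measure equivalent to Lebesgue measure on $[0,1)$ by R\'enyi \cite{re}. It is exact, hence mixing, for this measure by Rokhlin \cite{ro}. So $T_\beta\times T_\beta$ is ergodic for a probability measure equivalent to Lebesgue measure on the unit square.

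If $h_k>0$, it follows that almost every $R$-orbit in $B_{o_k}$ enters $H_k$ at a positive time. The switch then moves the point to $B_{o_k'}$, and $N_k$ further loops bring it to level $k+1$. The switch preserves levels, and preimages of null sets under $R$ and $S$ are null. Consequently, if all $h_k$ are positive, almost every point of $B$ passes in order through all levels from its own onward, and makes finitely many loops at each.

\medskip
\noindent\emph{Step 5: the sizes of the holes.}
We choose $h_k>0$ inductively within the range of Step 3, with $h_{k_0}$ arbitrary. Let $k>k_0$, and let $B^{<k}$ be the union of the boxes of level less than $k$. By Step 4, almost every $z\in B^{<k}$ makes a finite number $n_k(z)$ of loops of level less than $k$. In the last of them, the point presented to the switch is
\[
z_k=R\bigl((S\circ R)^{n_k(z)-1}(z)\bigr)\in B_{o_k}.
\]
Let $y_k(z)$ be the smallest ordinate of the points $R^i(z_k)$ with $0\leq i\leq kn_k(z)$. This is a measurable function which is defined and positive almost everywhere on $B^{<k}$. It depends only on $h_{k_0},\dots,h_{k-1}$. So we can choose $h_k>0$ such that
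\[
\Leb\{z\in B^{<k}\mid y_k(z)\leq h_k\}\leq2^{-k}.
\]

By the Borel--Cantelli lemma, almost every $z\in B$ satisfies $y_k(z)>h_k$ for all large $k$. For these $k$, it makes at least $kn_k(z)$ loops of level $k$, and each is longer than any loop of lower level. When the orbit leaves level $k$, it has therefore spent at least the proportion $k/(k+1)$ of its time in loops of sign $(-1)^k$. Thus almost every $z\in B$ satisfies the hypotheses of Lemma \ref{l_exp}. By Lemma \ref{l_capture}, and since preimages of null sets are null, the orbit of almost every point of $D$ contains such a $z$. \qed

\begin{remark}\label{r_many}
If we take $h_k=0$ for all $k$ in Step 3, then $F^{4k+6}=R$ almost everywhere on $B_{o_k}$. Averaging the ergodic measure of Step 4 over the $4k+6$ steps of the loop gives an ergodic a.c.i.p.\ of $F$. It charges $B_{o_k}$ and no other box. So every non-quasianalytic class contains a planar piecewise expanding map with infinitely many ergodic a.c.i.p.'s.
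\end{remark}

\section{Maps with Lyapunov irregular sets of measure zero}\label{S_without}

In this section $\cC^M$ is quasianalytic, and $F$ is any piecewise $\cC^M$ expanding map, with $D,\Gamma,D_i,F_i,\lambda$ as in Subsection \ref{ss_def}. Its Perron--Frobenius operator
\[
\cL\varphi(z)=\sum_{F(z')=z}\frac{\varphi(z')}{|\det DF(z')|}
\]
acts on $L^1(\R^2)$ with norm one, and $\cL\varphi$ vanishes outside $D$. Let $\Var(\varphi)$ be the total variation on $\R^2$ of the distributional gradient of $\varphi$. Let $BV$ be the space of integrable $\varphi$ with $\Var(\varphi)<\infty$.

We use three standard facts \cite[Chapter 5]{eg}. The variation is lower semicontinuous in $L^1$. Each $\varphi\in BV$ is an $L^1$ limit of compactly supported $\cC^1$ functions whose variations tend to $\Var(\varphi)$. A family of functions supported in $\overline D$ with bounded $L^1$ norms and variations is relatively compact in $L^1$.

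Theorem \ref{thm_C} will follow from a Lasota--Yorke inequality.

\begin{prop}\label{p_LY}
There are $n\geq1$ and $C>0$ such that
\[
\Var(\cL^n\varphi)\leq\tfrac12\Var(\varphi)+C\|\varphi\|_{L^1}\qquad(\varphi\in BV).
\]
\end{prop}

\subsection{Sectors and their weights}

A \emph{ray} at $z$ is the germ at $z$ of an arc with end point $z$. Suppose that two rays have the same unit tangent. By the inverse function theorem for $\cC^M$, in suitable orthonormal coordinates they are the graphs over $x\geq0$ of $\cC^M$ germs $f_1,f_2$ at $0$. By quasianalyticity, either the rays coincide or
\[
|f_1(x)-f_2(x)|=\rho x^d(1+o(1))\qquad(x\searrow0)
\]
for some $\rho>0$ and some integer $d\geq2$. This is our only use of quasianalyticity. In particular, distinct rays at $z$ meet only at $z$.

Two distinct rays divide a small punctured disk about $z$ into two regions. Their germs are called \emph{sectors}, and the rays are their \emph{sides}. A sector $U$ meets the circle of radius $r$ about $z$ in a set of length
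\[
\rho(U)\,r^{d(U)}(1+o(1))\qquad(r\searrow0).
\]
We call $d(U)\geq1$ the \emph{order} and $\rho(U)>0$ the \emph{size} of $U$. If $d(U)=1$, the size is the angle of $U$. Otherwise $U$ is a cusp, and its order and size are the numbers $d,\rho$ above. A subsector of $U$ has order at least $d(U)$. The sizes of disjoint subsectors of order $d(U)$ add up to at most $\rho(U)$.

Let $\Theta(U)$ be the closed set of unit vectors tangent to $U$ at $z$. It is a single vector for a cusp, and a circular interval otherwise. For a $\cC^M$ diffeomorphism $G$ defined near $z$, put $T=DG(z)$ and define the \emph{weight}
\[
W(G,U)=\max_{\tau\in\Theta(U)}\frac{\|T\tau\|}{|\det T|}.
\]
The chain rule gives, for a subsector $U'\subset U$ and a diffeomorphism $G'$ defined near $G(z)$,
\begin{equation}\label{e_sub}
W(G'\circ G,U')\leq W(G,U)\,W(G',G(U')).
\end{equation}

\begin{lemma}\label{l_weight}
Suppose that $\|T\bv\|\geq\Lambda\|\bv\|$ for all $\bv$, where $\Lambda\geq1$. Suppose also that $\|T\tau\|$ varies by a factor of at most $2$ on $\Theta(U)$. Then $d(G(U))=d(U)$, and
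\[
W(G,U)\leq\Lambda^{-1},\qquad W(G,U)\,\rho(G(U))\leq2\Lambda^{-1}\rho(U).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\|T\|/|\det T|=\|T^{-1}\|$ in dimension two. If $d(U)=1$, then $G(U)$ has angle $\int_{\Theta(U)}|\det T|\,\|T\tau\|^{-2}\,d\tau$, which gives the second inequality.

Let $d=d(U)\geq2$ and $\Theta(U)=\{\tau\}$. The part of $G(U)$ within distance $r$ of $G(z)$ has area asymptotic to
\[
|\det T|\,\frac{\rho(U)}{d+1}\Bigl(\frac r{\|T\tau\|}\Bigr)^{d+1}.
\]
So $G(U)$ has order $d$, and $W(G,U)\rho(G(U))=\rho(U)\|T\tau\|^{-d}\leq\Lambda^{-1}\rho(U)$.
\end{proof}

For a word $\bi=(i_0,\dots,i_{n-1})$, let $D_{\bi}$ be the open set of points $z$ with $F^j(z)\in D_{i_j}$ for $0\leq j<n$. The map $F_{\bi}=F_{i_{n-1}}\circ\dots\circ F_{i_0}$ is a $\cC^M$ diffeomorphism on a neighborhood of $\overline D_{\bi}$. If a sector $U$ lies in $D_{\bi}$ and the length of the word is understood, we write $F_U=F_{\bi}$.

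\begin{lemma}\label{l_mult}
For every $\varepsilon>0$ there are arbitrarily large $n$ with the following property. At each $z\in\overline D$ there is a finite family $\cU$ of disjoint sectors, each contained in some $D_{\bi}$ with $|\bi|=n$, which covers $\bigcup_{|\bi|=n}D_{\bi}$ near $z$ up to finitely many rays and satisfies
\[
\sum_{U\in\cU}W(F_U,U)\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
Fix $m$ with $\lambda^m\geq16$. Choose $\alpha>0$ such that, for all words $\bi$ of length $m$ and all $z\in\overline D_{\bi}$, the function $\|DF_{\bi}(z)\tau\|$ varies by a factor of at most $2$ on each circular interval of unit vectors of length $\alpha$.

Each point of $\partial D_{\bi}$ is sent into $\Gamma$ by one of the maps $F_{i_{j-1}}\circ\dots\circ F_{i_0}$, $0\leq j<m$. By compactness, the boundaries of all $D_{\bi}$ with $|\bi|=m$ are contained in a finite union $\Gamma_m$ of arcs. The germ of $\Gamma_m$ at any point is a finite union of rays, which are disjoint away from that point. By compactness again, outside a finite set this germ is either empty or consists of two rays with opposite tangents.

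Cut an arbitrary sector $U$ along the rays of $\Gamma_m$ inside it. At most two of the pieces share a side with $U$; we call them \emph{outer}. The other pieces, called \emph{inner}, lie between consecutive rays of $\Gamma_m$. An inner piece either has angle $\pi$ or belongs to a fixed finite list of sectors. Hence there are constants $N\geq1$, $d_0\geq1$, $0<\rho_0\leq\alpha/2$ and $\rho_1\geq2\pi$, independent of $U$ and its base point, such that:
\begin{itemize}
\item there are at most $N$ pieces;
\item each inner piece has order at most $d_0$ and size at least $\rho_0$;
\item the sizes of the inner pieces add up to at most $\rho_1$.
\end{itemize}
Next, divide each piece of angle greater than $\alpha$ by straight rays into sectors with angles in $(\alpha/2,\alpha]$. Each sector we now have avoids $\Gamma_m$. So it either lies in one $D_{\bi}$ with $|\bi|=m$ or misses all of them. Let $\cS(U)$ be the family of those of the first kind.

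Put $Q=N(1+\rho_1/\rho_0)$ and $\hat\rho(U)=\min\{\rho(U),\rho_1\}$, and define
\[
\Phi(U)=\begin{cases}Q^{-d(U)}\bigl(1+\hat\rho(U)/\rho_0\bigr)&\text{if }d(U)\leq d_0,\\Q^{-d_0-1}&\text{if }d(U)>d_0.\end{cases}
\]
This function is bounded above and below by positive constants. We claim that
\begin{equation}\label{e_cutting}
\sum_{U'\in\cS(U)}\Phi(U')\leq4\Phi(U).
\end{equation}

If $d(U)>d_0$, there are no inner pieces. So $\cS(U)$ has at most two members, each of order greater than $d_0$, and \eqref{e_cutting} holds.

Let $d=d(U)\leq d_0$. At most $N$ members have order greater than $d$. Together they contribute at most $NQ^{-d-1}(1+\rho_1/\rho_0)=Q^{-d}$. At most two members of order $d$ are undivided outer pieces, and each contributes at most $\Phi(U)$. The remaining members have order $d$ and size at least $\rho_0$. Their total size is at most $\rho(U)$. It is also at most $\rho_1$: for $d=1$ because $\rho_1\geq2\pi$, and for $d\geq2$ because they are inner pieces. So they contribute at most $2Q^{-d}\hat\rho(U)/\rho_0$. Adding the three bounds proves \eqref{e_cutting}.

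For $U'\in\cS(U)$, Lemma \ref{l_weight} with $\Lambda=\lambda^m$ gives
\[
W(F_{U'},U')\,\Phi(F_{U'}(U'))\leq2\lambda^{-m}\Phi(U').
\]
Together with \eqref{e_cutting}, this yields
\begin{equation}\label{e_drift}
\sum_{U'\in\cS(U)}W(F_{U'},U')\,\Phi(F_{U'}(U'))\leq\tfrac12\Phi(U).
\end{equation}

Now let $\cU_0$ consist of two complementary half-planes at $z$, with $F_U=\mathrm{id}$. Given $\cU_l$, whose members correspond to words of length $lm$, set
\[
\cU_{l+1}=\{F_U^{-1}(U')\mid U\in\cU_l,\ U'\in\cS(F_U(U))\}.
\]
By induction, $\cU_l$ has the required covering property for $n=lm$. By \eqref{e_sub} and \eqref{e_drift}, the sum $\sum_{U\in\cU_l}W(F_U,U)\Phi(F_U(U))$ is at least halved when $l$ increases by one. Therefore
\[
\sum_{U\in\cU_l}W(F_U,U)\leq2^{1-l}\,\frac{\sup\Phi}{\inf\Phi}
\]
uniformly in $z$, which proves the lemma.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_C} and Corollary \ref{cor_D}}

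\begin{proof}[Proof of Proposition \ref{p_LY}]
Take $n$ from Lemma \ref{l_mult} with $\varepsilon=1/16$ and $\lambda^{-n}\leq1/4$. For $z\in\overline D$, choose a small open disk $O_z$ about $z$ in which the sectors of $\cU$ are represented by disjoint regions with the stated covering property. We require each $F_U$ to be defined near $\overline O_z$. We also require each side $\gamma$ of each $U$ to be a graph of slope at most $1$ over its tangent line at $z$, with
\[
\frac{\|DF_U\,\tau\|}{|\det DF_U|}\leq2W(F_U,U)\quad\text{along }\gamma,
\]
where $\tau$ is the unit tangent of $\gamma$.

Let $\varphi$ be a $\cC^1$ function with compact support in $O_z$. Almost everywhere,
\[
\cL^n\varphi=\sum_{U\in\cU}\frac{1_U\,\varphi}{|\det DF_U|}\circ F_U^{-1}.
\]
By the Gauss--Green formula and a change of variables, the variation of the term indexed by $U$ is at most
\[
\int_U\bigl(\lambda^{-n}|\nabla\varphi|+C_z|\varphi|\bigr)\,d\Leb+\sum_\gamma\int_\gamma|\varphi|\,\frac{\|DF_U\,\tau\|}{|\det DF_U|}\,ds.
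\]
Here $\gamma$ runs over the two sides of $U$, and $C_z$ does not depend on $\varphi$. In coordinates in which $\gamma$ is the graph of a function $f$, we have $|\varphi(x,f(x))|\leq\frac12\int_\R|\partial_y\varphi(x,y)|\,dy$ and $ds\leq\sqrt2\,dx$. So $\int_\gamma|\varphi|\,ds\leq\Var(\varphi)$. Summing over $U$ gives
\begin{align*}
\Var(\cL^n\varphi)&\leq\Bigl(\lambda^{-n}+4\sum_{U\in\cU}W(F_U,U)\Bigr)\Var(\varphi)+C_z\|\varphi\|_{L^1}\\
&\leq\tfrac12\Var(\varphi)+C_z\|\varphi\|_{L^1}.
\end{align*}

Choose finitely many smooth functions $\phi_j\geq0$, each compactly supported in some $O_z$, with $\sum\phi_j\leq1$ on $\R^2$ and $\sum\phi_j=1$ on $\overline D$. For any compactly supported $\cC^1$ function $\varphi$, we have $\cL^n\varphi=\sum\cL^n(\phi_j\varphi)$ and
\[
\sum_j\Var(\phi_j\varphi)\leq\Var(\varphi)+\Bigl(\sum_j\|\nabla\phi_j\|_\infty\Bigr)\|\varphi\|_{L^1}.
\]
This proves the proposition for such $\varphi$. Approximation and lower semicontinuity extend it to $BV$.
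\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Iterating Proposition \ref{p_LY}, we get
\begin{equation}\label{e_iter}
\Var(\cL^{nl}\varphi)\leq2^{-l}\Var(\varphi)+2C\|\varphi\|_{L^1}\qquad(l\geq1).
\end{equation}
Apply this to a compactly supported smooth $\varphi$ equal to $1$ on $D$, for which $\cL\varphi=\cL1_D$. It follows that the averages $L^{-1}\sum_{l=1}^L\cL^{nl}1_D$ have a subsequence converging in $L^1$. The limit $f\geq0$ satisfies $\cL^nf=f$ and has integral $\Leb(D)$. After normalization, $f+\cL f+\dots+\cL^{n-1}f$ is the density of an a.c.i.p.\ $\mu$.

Both $DF$ and $(DF)^{-1}$ are bounded. By Oseledets' theorem, there is a Borel set $E\subset D_\infty$ with $\mu(E)=1$ such that $\cA_F(z,\bv)$ converges for all $z\in E$ and all $\bv\neq\boldsymbol{0}$. Let $Y$ be the set of points of $D_\infty$ whose orbits miss $E$. By \eqref{e_shift}, $Y$ contains every Lyapunov irregular point. Since $F(Y)\subset Y$,
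\[
\Leb(Y)\leq\Leb(F^{-nl}(Y))=\int_Y\cL^{nl}1_D\,d\Leb\qquad(l\geq1).
\]
Averaging over $l$ and passing to the limit gives $\Leb(Y)\leq\int_Yf\,d\Leb$. The last integral vanishes because $\mu(Y)=0$.

Finally, let $f_0$ be the density of any a.c.i.p. For $\varphi\in BV$, we have $\|f_0-\cL^{nl}\varphi\|_{L^1}\leq\|f_0-\varphi\|_{L^1}$ for all $l$. Let $\varphi\to f_0$ in $L^1$, and take $l$ large depending on $\varphi$. Then \eqref{e_iter} and lower semicontinuity give $\Var(f_0)\leq2C$. So the densities of the a.c.i.p.'s form a relatively compact subset of $L^1$. Distinct ergodic measures are mutually singular, so their densities are at distance $2$ from each other. Hence only finitely many a.c.i.p.'s are ergodic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_D}]
By Theorem \ref{thm_C}, (i) implies (ii), (iii) and (iv). If (i) fails, then (ii) fails by Theorem \ref{thm_A} with $a<b$, (iii) fails by Remark \ref{r_Birk}, and (iv) fails by Remark \ref{r_many}.
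\end{proof}

\begin{thebibliography}{99}

\bibitem{bm} E. Bierstone and P. D. Milman, Resolution of singularities in Denjoy--Carleman classes, \emph{Selecta Math. (N.S.)} \textbf{10} (2004), 1--28.

\bibitem{bu1} J. Buzzi, Absolutely continuous invariant probability measures for arbitrary expanding piecewise $\R$-analytic mappings of the plane, \emph{Ergodic Theory Dynam. Systems} \textbf{20} (2000), 697--708.

\bibitem{bu2} J. Buzzi, No or infinitely many a.c.i.p.\ for piecewise expanding $C^r$ maps in higher dimensions, \emph{Comm. Math. Phys.} \textbf{222} (2001), 495--501.

\bibitem{eg} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{ke} G. Keller, Stochastic stability in some chaotic dynamical systems, \emph{Monatsh. Math.} \textbf{94} (1982), 313--333.

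\bibitem{klns} S. Kiriki, X. Li, Y. Nakano and T. Soma, Abundance of observable Lyapunov irregular sets, \emph{Comm. Math. Phys.} \textbf{391} (2022), 1241--1269.

\bibitem{klns2} S. Kiriki, X. Li, Y. Nakano and T. Soma, Non-existence of Lyapunov exponents in the Newhouse domain, arXiv:2604.10913.

\bibitem{ko} H. Komatsu, The implicit function theorem for ultradifferentiable mappings, \emph{Proc. Japan Acad. Ser. A} \textbf{55} (1979), 69--72.

\bibitem{kmr} A. Kriegl, P. W. Michor and A. Rainer, The convenient setting for non-quasianalytic Denjoy--Carleman differentiable mappings, \emph{J. Funct. Anal.} \textbf{256} (2009), 3510--3544.

\bibitem{ly} A. Lasota and J. A. Yorke, On the existence of invariant measures for piecewise monotonic transformations, \emph{Trans. Amer. Math. Soc.} \textbf{186} (1973), 481--488.

\bibitem{nsy} Y. Nakano, T. Soma and K. Yamamoto, Observable Lyapunov irregular sets for planar piecewise expanding maps, arXiv:2206.09508.

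\bibitem{os} V. I. Oseledets, A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems, \emph{Trans. Moscow Math. Soc.} \textbf{19} (1968), 197--231.

\bibitem{oy} W. Ott and J. A. Yorke, When Lyapunov exponents fail to exist, \emph{Phys. Rev. E} \textbf{78} (2008), 056203.

\bibitem{re} A. R\'enyi, Representations for real numbers and their ergodic properties, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{8} (1957), 477--493.

\bibitem{ro} V. A. Rokhlin, Exact endomorphisms of a Lebesgue space, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{25} (1961), 499--530.

\bibitem{tj1} M. Tsujii, Piecewise expanding maps on the plane with singular ergodic properties, \emph{Ergodic Theory Dynam. Systems} \textbf{20} (2000), 1851--1857.

\bibitem{tj2} M. Tsujii, Absolutely continuous invariant measures for piecewise real-analytic expanding maps on the plane, \emph{Comm. Math. Phys.} \textbf{208} (2000), 605--622.

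\end{thebibliography}

\end{document}
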